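\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ori}{Or}
\def\F{\mathscr F}
\def\M{\mathscr M}
\def\W{\mathscr W}
\def\Z{\mathbb{Z}}
\newcommand{\abs}[1]{{\lvert#1\rvert}}
\newcommand{\br}[1]{{\langle#1\rangle}}
\newcommand{\Ass}{\mathscr{A}\!\mathit{ss}}
\newcommand{\Comm}{\mathscr{C}\!\mathit{omm}}
\newcommand{\Lie}{\mathscr{L}\!\mathit{ie}}
\newcommand{\Leib}{\mathscr{L}\!\mathit{eib}}
\newcommand{\Zinb}{\mathscr{Z}\!\mathit{inb}}

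\begin{document}
\title[Commutative and Zinbiel graphs]{Graph homology: commutative and
Zinbiel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the graph homology of the Zinbiel operad is isomorphic
  to Kontsevich's commutative graph homology, in every rank and with
  arbitrary local coefficients. The isomorphism shifts the number of
  vertices by the rank minus two. Since the Zinbiel and associative
  operads have components of equal dimensions, this gives a
  homological reason for the equality of the orbifold Euler
  characteristics of the commutative and ribbon graph complexes. It
  also identifies the Grothendieck--Teichm\"uller Lie algebra with the
  cohomology of Zinbiel graphs on three vertices, and the top weight
  cohomology of the moduli space of curves with the cohomology of the
  Leibniz sheaf on the space of metric graphs. By contrast, Zinbiel
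  graphs of rank at least two with one or more legs turn out to have
  no homology at all.
\end{abstract}

\maketitle

\section*{Introduction}

Kontsevich's three graph complexes \cite{Kon} are given by one
construction, applied to the operads $\Lie$, $\Ass$, and $\Comm$, but
they compute very different things. The first yields the cohomology of
the group $\Out(F_n)$ and the second that of the moduli spaces of
punctured Riemann surfaces. The third contains the
Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$, by
T.~Willwacher \cite{Wil}, and yields the top weight cohomology of the
moduli space $\M_n$ of curves of genus $n$, by M.~Chan, S.~Galatius,
and S.~Payne \cite{CGP}. A.~Lazarev and A.~A.~Voronov \cite{LV}
realized each graph complex as the compactly supported cochains of a
sheaf on the space $Y_n$ of metric graphs of rank $n$, and showed that
Koszul dual operads give Verdier dual sheaves. This accounts for the
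relation between the Lie and commutative cases.

There is another relation among the three complexes, which Koszul
duality does not account for. Count the graphs of rank $n$ with the sign
$(-1)^{\text{vertices}}$ and the weight $1/\abs{\Aut}$. Kontsevich
found that commutative graphs and ribbon graphs give the same number:
\begin{equation}
\label{coincidence}
\chi_n^{\Comm} = \chi_n^{\Ass} = \frac{B_n}{n(n-1)},
\end{equation}
where $B_n$ is a Bernoulli number. This is proved by evaluating
Gaussian integrals, see F.~Gerlits \cite{Ger}, and the two complexes
have different homology.

In this paper we find an isomorphism behind \eqref{coincidence}. It
involves Loday's operad $\Zinb$ \cite{Lod}, the Koszul dual of the
Leibniz operad. Like $\Ass$, it has $m!$ independent operations of
arity $m$. F.~Chapoton \cite{Ch1} showed that it is anticyclic and
suggested studying its graph complex. Our main result,
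Theorem~\ref{main1}, states that for all $n \ge 2$ and all
$\Out(F_n)$-modules $L$,
\[
H^{\Zinb}_v(n;L) \cong H^{\Comm}_{v+n-2}(n;L),
\]
where on both sides the subscript is the number of vertices. Trivial
and determinant coefficients give the even and odd commutative graph
complexes. The isomorphism does not come from a morphism of operads:
the \emph{edges} of a Zinbiel graph correspond to the \emph{vertices}
of a commutative one. In particular, the weight $n$ part of
$\mathfrak{grt}_1$ is dual to $H_3^{\Zinb}(n;k)$, and the Zinbiel
complex, which extends to $2n-2$ vertices, is exact above $n$
vertices. The same method proves Theorem~\ref{main2}: in rank $n\ge2$
the Zinbiel complex becomes acyclic as soon as the graphs have a leg.

The idea of the proof is to embed $\Comm$ in a cyclic operad $\W$
which has no graph homology, and to compute the quotient of the two
graph complexes. For the latter we use the argument by which
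Kontsevich \cite{Kon2} and P.~Lambrechts and I.~Voli\'c \cite{LamV}
computed the homology of graphs with external vertices. We also use the
description of $\Zinb$ by rational functions, which comes from the
operad of moulds of Chapoton \cite{Ch2}, see also \cite{CHNT}. The
closest earlier results are the other models of commutative graph
homology in which the degree is shifted by the rank: the Harrison
complex of the Drinfeld--Kohno Lie algebras, see V.~Turchin \cite{Tur}
and \cite{Wil}, and the complex of oriented graphs \cite{Wil2}, with
its trivalent version due to S.~Merkulov \cite{Mer}. None of these is
the graph complex of a cyclic or anticyclic operad.

M.~Borinsky \cite{Bor} showed that commutative graph homology grows
super-exponentially with the rank. We have not been able to determine
the degrees in which most of it lies, and the present results leave
that question open.

\begin{notation}
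  The ground field $k$ has characteristic zero. Graphs are finite and
  connected, and may have loops and multiple edges. We write
  $V(\Gamma)$, $E(\Gamma)$, $H(\Gamma)$ for the sets of vertices,
  edges, and half-edges of $\Gamma$, and $H(v)$ for the set of
  half-edges at a vertex $v$. The \emph{rank} of a graph is its first
  Betti number. A graph is \emph{stable} if all its valences are at
  least three.

  For a finite set $S$, let $\Det(S)$ be the top exterior power of
  $k^S$. For $s \in S$ define $\iota_s: \Det(S) \to \Det(S \setminus
  s)$ by $\iota_s(s \wedge o) = o$. The line $\Det(S)$ has parity
  $\abs{S}$, and the Koszul sign rule applies to tensor products of
  such lines.

  A sum $\bigoplus_\Gamma X_\Gamma$ over a class of graphs always
  means the sum, over isomorphism classes, of the coinvariants
  $(X_\Gamma)_{\Aut \Gamma}$. Taking coinvariants of a finite group is
  exact, and we use this without comment.

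  A \emph{local system} $L$ in rank $n$ assigns a vector space
  $L_\Gamma$ to each graph of rank $n$, and, functorially, an
  isomorphism to each homotopy class of homotopy equivalences. This is
  the same as an $\Out(F_n)$-module. In particular, $L_\Gamma$ is
  identified with $L_{\Gamma/e}$ for each edge $e$ which is not a loop.
\end{notation}

\section{Trees and the Zinbiel operad}
\label{trees}

In this section we recall the homology of graphs with external
vertices and express it through rational functions. We then identify
the composition in $\Zinb$ with a sum of edge contractions.

\begin{defi}
  Let $S$ be a nonempty finite set. An \emph{$S$-graph} is a graph
  with a set of \emph{external} vertices labeled bijectively by $S$,
  whose other, \emph{internal}, vertices have valence at least three.
  Let $L$ be a local system on $S$-graphs of rank $r$, with homotopy
  equivalences and homotopies now taken relative to $S$. Set
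  \[
  P_r(S;L) = \bigoplus_{T} \Det(E(T)) \otimes L_T,
  \]
  where $T$ runs over the $S$-graphs of rank $r$. The differential
  sends $(T,o)$ to $\sum_e (T/e, \iota_e o)$, the sum being over the
  edges $e$ which are not loops and have at least one internal end. If
  $e$ has an external end, the merged vertex inherits its label.
\end{defi}

The next statement and its proof are those of \cite{Kon2,LamV}. We
repeat the argument, because we need it with loops and with
coefficients.

\begin{prop}
\label{external}
The complex $P_r(S;L)$ is acyclic for $r>0$. The homology of
$P_0(S;k)$ has dimension $(\abs{S}-1)!$ and is concentrated in the
degree of the trees without internal vertices.
\end{prop}
\begin{proof}
  If $\abs{S}=1$, the one-point graph spans a direct summand, which we
  put aside. Fix $s \in S$. Every other $S$-graph is of one of three
  types:
  \begin{enumerate}
  \item[(I)] $s$ is univalent and adjacent to an internal vertex;
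  \item[(II)] $s$ has valence at least two;
  \item[(III)] $s$ is univalent and adjacent to an external vertex.
  \end{enumerate}
  Type (III) spans a subcomplex, and in the quotient type (II) spans a
  subcomplex. The component of the differential from type (I) to type
  (II) contracts the edge at $s$. It is an isomorphism: its inverse
  moves all half-edges at $s$ to a new internal vertex joined to $s$
  by a new edge. Hence the quotient is acyclic.

  If $\abs{S}=1$, there are no graphs of type (III), and we are done.
  Otherwise, deleting $s$ and its edge identifies the subcomplex of
  type (III) with a sum of $\abs{S}-1$ complexes of the form
  $P_r(S\setminus s;L')$, one for each possible neighbor of $s$. This
  does not change the number of internal vertices. Both claims follow
  by induction on $\abs{S}$.
\end{proof}

For $\abs{S} \ge 2$ put $U_S = \{p \in k^S \mid \sum_{s} p_s = 0\}$.
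Let $T$ be a tree with vertex set $S$. An edge $e$ of $T$ divides $S$
into two parts, and we let $p_e$ be the sum of the $p_s$ over one of
them. The linear form $p_e$ on $U_S$ is defined up to sign. We have
\begin{equation}
\label{conservation}
p_s = \sum_{e \text{ at } s} \pm p_e \qquad (s \in S),
\end{equation}
so the $p_e$ are coordinates on $U_S$.

\begin{defi}
  Let $\Zinb((S))$ be the space of rational functions on $U_S$ spanned
  by the products $\prod_{e \in E(T)} p_e^{-1}$, where $T$ runs over
  the trees with vertex set $S$. For $o = e_1 \wedge \dots \wedge e_N
  \in \Det(E(T))$ put
  \[
  \theta(T,o) = \frac{dp_{e_1}}{p_{e_1}} \wedge \dots \wedge
  \frac{dp_{e_N}}{p_{e_N}} \in \Zinb((S)) \otimes
  \Lambda^{\mathrm{top}} U_S^*.
  \]
  The same formula defines a form $\theta(T,o)$ on $U_{S_1} \times
  \dots \times U_{S_r}$ when $T$ is a disjoint union of trees with
  vertex sets $S_1, \dots, S_r$.
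\end{defi}

\begin{lem}
\label{residue}
Let $U$ be a vector space with coordinates $p_e$, $e \in E$, and let
$\lambda \ne 0$ be a linear form on $U$, not proportional to any $p_e$.
For $o \in \Det(E)$ let $\theta$ and $\theta_f$ be the forms obtained
from $o$ and $\iota_f o$ by substituting $dp_e/p_e$ for each $e$. Write
$\theta = d\lambda \wedge \theta'$, where $\theta'$ is a constant form
divided by $\prod p_e$. Then for any constants $c_f$,
\[
\sum_f c_f \theta_f = \Bigl( \sum_f c_f\, p_f \frac{\partial
  \lambda}{\partial p_f} \Bigr) \theta' \qquad \text{on the hyperplane
  $\lambda = 0$}.
\]
\end{lem}
\begin{proof}
  The left-hand side is the contraction of $\theta$ with the vector
  field $\sum c_f p_f \partial/\partial p_f$. Apply this contraction
  to $d\lambda \wedge \theta'$, and note that $d\lambda$ restricts to
  zero on the hyperplane.
\end{proof}

\begin{prop}
\label{arnold}
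For $\abs{S} \ge 2$ the map $\theta$ induces an isomorphism from the
homology of $P_0(S;k)$ onto $\Zinb((S)) \otimes \Lambda^{\mathrm{top}}
U_S^*$. In particular, $\dim \Zinb((S)) = (\abs{S}-1)!$.
\end{prop}
\begin{proof}
  Let $T$ be a tree with exactly one internal vertex $y$. Regard it as
  a tree with vertex set $S \cup \{y\}$, and apply Lemma~\ref{residue}
  with $\lambda = p_y$, with $c_f = 1$ for the edges at $y$, and with
  $c_f=0$ for the others. The left-hand side is $\theta$ of the
  boundary of $T$. By \eqref{conservation}, the factor on the
  right-hand side is $p_y$, which vanishes on the hyperplane. Thus
  $\theta$ is defined on homology, and it is surjective by
  construction.

  By Proposition~\ref{external}, it remains to find $m!$ independent
  elements of $\Zinb((S))$ for $S = \{0,1,\dots,m\}$. The paths ending
  at $0$ give the functions
  \begin{equation}
  \label{paths}
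  \phi_\sigma = \frac{1}{p_{\sigma(1)} (p_{\sigma(1)} + p_{\sigma(2)})
    \cdots (p_{\sigma(1)} + \dots + p_{\sigma(m)})}, \qquad \sigma \in
  S_m.
  \end{equation}
  Multiplying by $p_i$ and setting $p_i = 0$ kills $\phi_\sigma$ unless
  $\sigma(1) = i$, and turns the remaining $\phi_\sigma$ into the
  functions \eqref{paths} of the other $m-1$ variables. Independence
  follows by induction.
\end{proof}

Let $a \in S_1$ and $b \in S_2$, and put $S = (S_1 \setminus a) \sqcup
(S_2 \setminus b)$. Forgetting $p_a$ and $p_b$ identifies the
hyperplane $p_a + p_b = 0$ in $U_{S_1} \times U_{S_2}$ with $U_S$. For
$\phi \in \Zinb((S_1))$ and $\psi \in \Zinb((S_2))$ we define
\begin{equation}
\label{zinb-comp}
\phi \circ_{a,b} \psi = (p_a\, \phi\, \psi)|_{U_S}.
\end{equation}
This composition is associative, and $\psi \circ_{b,a} \phi = - \phi
\circ_{a,b} \psi$. The following formula shows that it takes values in
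$\Zinb((S))$, so that $\Zinb$ is an anticyclic operad in the sense of
\cite{GetK}.

\begin{prop}
\label{gluing}
Let $T$ be a disjoint union of trees with vertex sets $S_1, \dots,
S_r$, each with at least two elements, and let $a \in S_1$, $b \in
S_2$. For an edge $f$ at $a$ or $b$, let $T_f$ be obtained by
identifying $a$ with $b$, contracting $f$, and giving the merged vertex
the label of the other end of $f$. Write $\theta(T,o) = d(p_a+p_b)
\wedge \theta'$. Then on the hyperplane $p_a + p_b = 0$,
\[
\frac12 \sum_{f \text{ at } a} \theta(T_f, \iota_f o) - \frac12
\sum_{f \text{ at } b} \theta(T_f, \iota_f o) = p_a \theta'.
\]
\end{prop}
\begin{proof}
  The linear forms attached to the edges of $T_f$ are the restrictions
  of those attached to the same edges of $T$. So Lemma~\ref{residue}
  applies with $\lambda = p_a+p_b$. By \eqref{conservation}, the factor
  on its right-hand side is $(p_a - p_b)/2$, which equals $p_a$ on the
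  hyperplane.
\end{proof}

\begin{rem}
  Let us justify the name, cf.\ \cite{Ch2,CHNT}. In a commutative
  algebra with an invertible derivation $\partial$, the product $x
  \prec y = x\, \partial^{-1} y$ satisfies the Zinbiel identity $(x
  \prec y) \prec z = x \prec (y \prec z + z \prec y)$. Evaluate an
  $m$-ary operation on eigenvectors of $\partial$ with eigenvalues
  $p_1, \dots, p_m$, and divide the resulting scalar factor by $p_1 +
  \dots + p_m$. Under this assignment the composition of operations
  becomes \eqref{zinb-comp}. The monomials $x_{\sigma(m)} \prec (\dots
  \prec (x_{\sigma(2)} \prec x_{\sigma(1)}))$, which form a basis of
  the arity $m$ part of Loday's operad \cite{Lod}, go to the basis
  \eqref{paths}.
\end{rem}

\section{An extension of the commutative operad}
\label{extension}

In this section we construct the cyclic operad $\W$. It is modeled on
the operations in a commutative Frobenius algebra with a projection $R$
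onto a square-zero ideal, such that $R + R^* = 1$. We will not use this
interpretation and define $\W$ by formulas.

\begin{defi}
  For a set $S$ with at least two elements, let $\W((S))$ be spanned by
  a symbol $u$ and symbols $\br{A}$, one for each proper nonempty
  subset $A \subset S$, subject only to $\br{S \setminus A} = -\br{A}$.
  For $s \in S$ define a linear form $\varepsilon_s$ on $\W((S))$ by
  \[
  \varepsilon_s(u) = 1, \qquad \varepsilon_s \br{A} =
  \begin{cases} \phantom{-}1/2 & \text{if } s \in A,\\ -1/2 & \text{if }
    s \notin A. \end{cases}
  \]
  A surjection $\pi: S' \to S$ induces a map $\pi^*: \W((S)) \to
  \W((S'))$ with $\pi^* u = u$ and $\pi^* \br{A} = \br{\pi^{-1} A}$.

  Let $a \in S_1$, $b \in S_2$, and $S = (S_1 \setminus a) \sqcup (S_2
  \setminus b)$. Let $\pi_1: S \to S_1$ collapse $S_2 \setminus b$ to
  $a$, and let $\pi_2: S \to S_2$ collapse $S_1 \setminus a$ to $b$.
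  For $\alpha \in \W((S_1))$ and $\beta \in \W((S_2))$ set
  \begin{equation}
  \label{w-comp}
  \alpha \circ_{a,b} \beta = \varepsilon_b(\beta)\, \pi_1^* \alpha +
  \varepsilon_a(\alpha)\, \pi_2^* \beta - \varepsilon_a(\alpha)
  \varepsilon_b(\beta)\, u.
  \end{equation}
\end{defi}

\begin{prop}
\label{operad}
Formula \eqref{w-comp} makes $\W$ a cyclic operad. One has $\alpha
\circ_{a,b} u = \pi_1^* \alpha$, so that the elements $u$ span a copy
of $\Comm$ containing the unit.
\end{prop}
\begin{proof}
  Equivariance, the symmetry $\alpha \circ_{a,b} \beta = \beta
  \circ_{b,a} \alpha$, and the formula for $\alpha \circ_{a,b} u$ are
  immediate. To check associativity, let $c \in S_2 \setminus b$,
  $\gamma \in \W((S_3))$, and $d \in S_3$. Abbreviate
  $\varepsilon_a(\alpha)$, $\varepsilon_b(\beta)$,
  $\varepsilon_c(\beta)$, $\varepsilon_d(\gamma)$ to $\bar a$, $\bar
  b$, $\bar c$, $\bar d$. Since $\varepsilon_s \pi^* =
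  \varepsilon_{\pi(s)}$, we have
  \[
  \varepsilon_c(\alpha \circ_{a,b} \beta) = \bar b \bar a + \bar a \bar
  c - \bar a \bar b = \bar a \bar c.
  \]
  Omitting the pullbacks from the notation, we obtain
  \[
  (\alpha \circ_{a,b} \beta) \circ_{c,d} \gamma = \bar b \bar d\, \alpha
  + \bar a \bar d\, \beta + \bar a \bar c\, \gamma - \bar a \bar d (\bar
  b + \bar c)\, u.
  \]
  This expression is unchanged when $(\alpha,a,b)$ is exchanged with
  $(\gamma,d,c)$. Hence it also equals $\alpha \circ_{a,b} (\beta
  \circ_{c,d} \gamma)$.
\end{proof}

For $s \in S$ put
\[
w_s = u/2 + \br{\{s\}}, \qquad R_s \alpha = \varepsilon_s(\alpha)\, w_s
\quad \text{for } \alpha \in \W((S)).
\]
Let $K = \W((\{0,1\}))$ be the algebra of unary operations. It has the
basis $w_0$, $w_1$, and $w_0 + w_1 = u$.

\begin{prop}
\label{idempotents}
The algebra $K$ is isomorphic to $k \times k$. Composing $\alpha \in
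\W((S))$ at $s$ with the index $0$ of $w_1$ gives $R_s \alpha$, and
composing it with the index $1$ of $w_1$ gives $(1-R_s) \alpha$.
Moreover,
\begin{equation}
\label{orthogonal}
R_s^2 = R_s, \qquad R_s R_t = 0 \quad \text{for } s \ne t.
\end{equation}
\end{prop}
\begin{proof}
  We have $\varepsilon_s(w_s) = 1$ and $\varepsilon_s(w_t) = 0$ for $s
  \ne t$, which gives \eqref{orthogonal}. Since $\varepsilon_0(w_1) =
  0$, formula \eqref{w-comp} gives $\alpha \circ_{s,0} w_1 =
  \varepsilon_s(\alpha) w_s$, once the free index $1$ is renamed $s$.
  Likewise $\alpha \circ_{s,1} w_0 = R_s \alpha$, and $w_1 = u - w_0$.
  In particular, $w_1 \circ_{1,0} w_1 = w_1$, so $w_0$ and $w_1$ are
  complementary idempotents in $K$.
\end{proof}

\section{Graph complexes and sheaves on the space of graphs}
\label{graphs}

\subsection{Graph complexes}
Fix $n \ge 2$ and a local system $L$ in rank $n$. All complexes below
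are graded by the number of vertices. For $\mathscr O = \W$ or $\Zinb$,
let $\Gamma^{\mathscr O} = \bigotimes_{v} \mathscr O((H(v)))$ be the
space of decorations of a graph $\Gamma$.

\begin{defi}
\label{complexes}
The \emph{commutative} and \emph{Zinbiel graph complexes} are
\[
C^{\Comm}(n;L) = \bigoplus_\Gamma \Det(E(\Gamma)) \otimes L_\Gamma,
\qquad C^{\Zinb}(n;L) = \bigoplus_\Gamma \Gamma^{\Zinb} \otimes
\Det(V(\Gamma)) \otimes L_\Gamma,
\]
where $\Gamma$ runs over the stable graphs of rank $n$. Each
differential is a sum over the edges $e$ which are not loops. In the
first complex the term of $e$ sends $(\Gamma,o)$ to $(\Gamma/e,\iota_e
o)$. In the second, if $e$ consists of $a \in H(v)$ and $b \in H(w)$,
and $vw$ denotes the merged vertex, it sends
\[
\phi_v \otimes \phi_w \otimes (v \wedge w \wedge o) \quad \text{to}
\quad (\phi_v \circ_{a,b} \phi_w) \otimes (vw \wedge o)
\]
and keeps the other decorations. This does not depend on the order of
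$v$ and $w$, and the terms of different edges anticommute. The homology
of the two complexes is denoted by $H_\bullet^{\Comm}(n;L)$ and
$H_\bullet^{\Zinb}(n;L)$.
\end{defi}

For $L = k$ we get the even commutative graph complex, which is called
twisted in \cite{LV}. For the determinant module $\tilde k$, with
$\tilde k_\Gamma = \Lambda^n H_1(\Gamma;k)$, we get the odd one.

\begin{theorem}
\label{main1}
For all $n \ge 2$ and all $v$, there is an isomorphism, natural in the
local system $L$,
\[
H_v^{\Zinb}(n;L) \cong H_{v+n-2}^{\Comm}(n;L).
\]
\end{theorem}

The proof goes through a third complex. Consider the sum
\[
\bigoplus_\Gamma \Gamma^{\W} \otimes \Det(E(\Gamma)) \otimes L_\Gamma
\]
over all graphs of rank $n$ with valences \emph{at least two}. Its
differential contracts edges which are not loops, using \eqref{w-comp}
and $\iota_e$. The graphs with a bivalent vertex decorated by $u$ span a
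subcomplex, because the contractions of the two edges at that vertex
cancel. Let $C^{\W}$ be the quotient by this subcomplex. The graphs
decorated by $u$ at every vertex span a subcomplex of $C^{\W}$, which is
$C^{\Comm}(n;L)$.

\begin{prop}
\label{acyclic}
The complex $C^{\W}$ is acyclic.
\end{prop}
\begin{proof}
  Since $n \ge 2$, each graph in $C^{\W}$ is a subdivision of a unique
  stable graph $\Gamma_0$. Filter $C^{\W}$ by the number of vertices of
  $\Gamma_0$. This filtration is finite, and the differential of the
  associated graded complex contracts only edges with a bivalent end.
  It is enough to prove acyclicity for a fixed $\Gamma_0$, before
  taking coinvariants; the factor $L_{\Gamma_0}$ is then constant.

  Put $M = \Gamma_0^{\W}$. For each edge $\{h,h'\}$ of $\Gamma_0$,
  composition at $h$ and at $h'$ makes $M$ a $K$-bimodule, and these
  structures commute for different edges. A chain of $j$ bivalent
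  vertices on this edge contributes the factor $(K/ku)^{\otimes j}$.
  The contractions along the chain form the normalized Hochschild
  differential of $K$ with coefficients in $M$. Since $K \cong k \times
  k$, its Hochschild homology with coefficients in any bimodule is
  concentrated in degree $j=0$. By Proposition~\ref{idempotents}, in
  that degree it is the quotient by the image of $R_h - (1 - R_{h'})$.
  Taking homology along one edge after another, we are left with
  \[
  \overline M = M \Big/ \sum_{\{h,h'\} \in E(\Gamma_0)} (R_h + R_{h'} -
  1) M.
  \]
  The operators $R_h$ commute, and their combination $\prod_{\{h,h'\}}
  (R_h + R_{h'})$ acts on $\overline M$ as the identity. Expand this
  product. Each term is a product of the $R_h$ over $\abs{E(\Gamma_0)}$
  distinct half-edges. As $\abs{E(\Gamma_0)} = \abs{V(\Gamma_0)} + n -
  1 > \abs{V(\Gamma_0)}$, two of these half-edges lie at the same
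  vertex, and the term vanishes by \eqref{orthogonal}. Hence $\overline
  M = 0$.
\end{proof}

Let $\widehat C^{\Zinb}(n;L)$ be defined like $C^{\Zinb}(n;L)$, but with
bivalent vertices allowed. They can be removed by the usual argument,
cf.\ \cite{Kon}.

\begin{lem}
\label{bivalent}
The inclusion of $C^{\Zinb}(n;L)$ in $\widehat C^{\Zinb}(n;L)$ is a
quasi-isomorphism.
\end{lem}
\begin{proof}
  Filter again by the number of vertices of the underlying stable
  graph. Orient each of its edges, and let $y_1, \dots, y_j$ be the
  bivalent vertices on one of them, in order. The space of decorations
  of $y_i$ is spanned by $1/p_h$, where $h$ is the outgoing half-edge.
  By \eqref{zinb-comp}, this element is a two-sided unit for
  composition in the direction of the edge. Hence the $j+1$
  contractions along the chain all give the same decorated graph. They
  act on the orientation by $-\iota_{y_1}, \iota_{y_1}, \iota_{y_2},
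  \dots, \iota_{y_j}$, that is, with alternating signs. So the
  differential from $j$ to $j-1$ is zero for odd $j$ and an isomorphism
  for even $j \ge 2$, and only $j=0$ survives in homology. The
  K\"unneth formula, applied to the set of edges, completes the proof.
\end{proof}

\begin{prop}
\label{quotient}
There is a natural isomorphism $H_q\bigl(C^{\W}/C^{\Comm}(n;L)\bigr)
\cong H^{\Zinb}_{q-n+1}(n;L)$.
\end{prop}
\begin{proof}
  The complex $C^{\W}$ is spanned by graphs in which each vertex is
  decorated either by $u$ or by some $\br{A}$. We call the vertices of
  the second kind \emph{marked}. By \eqref{w-comp}, a contraction does
  not increase the number of marked vertices. Filter the quotient
  complex by this number $q \ge 1$. The filtration is finite in each
  degree, so its spectral sequence converges.

  \emph{The term $E^0$.} The differential $d^0$ contracts the edges
  with at least one unmarked end. By Proposition~\ref{operad}, when an
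  unmarked vertex is absorbed by a vertex $x$ decorated by $\br{A}$, its
  remaining half-edges all join the same part, $A$ or $H(x) \setminus
  A$, namely the one to which the contracted edge was attached.

  Cut each marked vertex $x$ into two vertices, one carrying the
  half-edges in $A$ and the other those in $H(x) \setminus A$. The graph
  $\Gamma$ falls into connected \emph{pieces}. Let $G$ be the graph
  whose vertices are the pieces, whose edges are the marked vertices of
  $\Gamma$, and whose half-edges are their halves. The piece
  corresponding to $v \in V(G)$ is an $H(v)$-graph other than a point.
  Conversely, any graph $G$ with $q$ edges and any choice of such
  pieces arise in this way, provided that the ranks of $G$ and of the
  pieces add up to $n$. Because $\br{H(x) \setminus A} = -\br{A}$, the
  decoration of $x$ is an element of the line $\Ori(x)$ of orientations
  of the edge $x$ of $G$. We let $\br{A}$ correspond to the orientation
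  which starts at the half carrying $A$.

  Under this description $d^0$ is the sum of the differentials of
  Section~\ref{trees} on the pieces. If all pieces but one are fixed,
  $L$ defines a local system for the remaining one.

  \emph{The term $E^1$.} By Proposition~\ref{external}, the summands in
  which some piece has positive rank are acyclic. In the other summands
  all pieces are trees with at least one edge. Since their leaves are
  external, $G$ has valences at least two. It also has rank $n$, and
  there is a canonical homotopy equivalence $\Gamma \simeq G$: join the
  two halves of each marked vertex by a new edge, and collapse either
  the new edges or the pieces. These equivalences commute up to
  homotopy with all the contractions considered here, so we may identify
  $L_\Gamma$ with $L_G$. Put $U_G = \prod_{v} U_{H(v)} \subset
  k^{H(G)}$. Proposition~\ref{arnold} gives
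  \begin{equation}
  \label{E1}
  E^1 = \bigoplus_G G^{\Zinb} \otimes \Lambda^{\mathrm{top}} U_G^*
  \otimes \bigotimes_{x \in E(G)} \Ori(x) \otimes L_G.
  \end{equation}
  Every class is represented by graphs in which all vertices are marked.
  Its total degree is therefore equal to its filtration degree $q =
  \abs{E(G)}$. It follows that the spectral sequence degenerates at
  $E^2$, and that $H_q$ of the quotient complex is the homology of
  $(E^1,d^1)$ at the graphs $G$ with $q$ edges, that is, with $q-n+1$
  vertices.

  \emph{Orientations.} Choose an orientation $(a,b)$ of each edge of
  $G$. The product of the $2$-forms $dp_a \wedge dp_b$ is a volume form
  $\Omega_G$ on $k^{H(G)}$. The subspace $U_G$ is cut out by the linear
  forms $\sigma_v = \sum_{h \in H(v)} p_h$. Hence an ordering $v_1,
  \dots, v_r$ of the vertices determines $\omega_G \in
  \Lambda^{\mathrm{top}} U_G^*$ by
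  \[
  d\sigma_{v_1} \wedge \dots \wedge d\sigma_{v_r} \wedge \omega_G =
  \Omega_G.
  \]
  Sending $v_1 \wedge \dots \wedge v_r$ to $\omega_G$ tensored with the
  chosen orientations gives an isomorphism $\Det(V(G)) \cong
  \Lambda^{\mathrm{top}} U_G^* \otimes \bigotimes_x \Ori(x)$, independent
  of the choices. Thus \eqref{E1} is identified with $\widehat
  C^{\Zinb}(n;L)$ as a vector space.

  \emph{The differential $d^1$.} Let $\Gamma$ have only marked vertices,
  and let its pieces be trees, with disjoint union $T$. By
  \eqref{w-comp}, the contraction of an edge $f$ between two vertices
  $x$ and $y$ has three terms. The term with $u$ loses two marks and
  does not contribute to $d^1$. Each of the other two terms erases one
  of the marks and pulls back the other. We collect the terms which
  erase the mark of a given vertex $x$, decorated by $\br{A}$. Let $a$
  and $b$ be the halves of $x$ carrying $A$ and its complement. Then the
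  edge $f$ contributes with the coefficient $1/2$ if it is attached to
  $a$, and $-1/2$ if it is attached to $b$.

  If $x$ is a loop of $G$, each of these terms has a piece of rank one,
  so their sum vanishes in $E^1$. Otherwise we may assume that $a \in
  H(v_1)$ and $b \in H(v_2)$. The pieces of the term of $f$ then form
  the forest $T_f$ of Proposition~\ref{gluing}, and its graph of pieces
  is $G/x$. Put $\lambda = p_a + p_b$. By that proposition, the sum of
  these terms is the map
  \[
  \phi\, \omega_G \longmapsto (p_a \phi\, \omega')|_{\lambda = 0}, \qquad
  \text{where } \phi \in G^{\Zinb} \text{ and } \omega_G = d\lambda
  \wedge \omega'.
  \]
  We can take for $\omega'$ a constant form which does not involve
  $dp_a$ or $dp_b$. The merged vertex of $G/x$ has the linear form
  $\sigma = \sigma_{v_1} + \sigma_{v_2} - \lambda$. Therefore
  \begin{align*}
  dp_a \wedge dp_b \wedge \Omega_{G/x}
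  &= d\sigma_{v_1} \wedge d\sigma \wedge d\sigma_{v_3} \wedge \dots
  \wedge d\sigma_{v_r} \wedge d\lambda \wedge \omega'\\
  &= (-1)^{r-1}\, d\sigma_{v_1} \wedge d\lambda \wedge \bigl( d\sigma
  \wedge d\sigma_{v_3} \wedge \dots \wedge d\sigma_{v_r} \wedge \omega'
  \bigr).
  \end{align*}
  The form in parentheses has top degree on $k^{H(G/x)}$, so the factor
  $d\sigma_{v_1} \wedge d\lambda$ can be replaced by $dp_a \wedge dp_b$.
  Hence $\omega' = (-1)^{r-1} \omega_{G/x}$ on $U_{G/x}$, with the
  merged vertex placed first. Comparing with \eqref{zinb-comp} and
  Definition~\ref{complexes}, we see that on graphs with $r$ vertices
  $d^1$ is $(-1)^{r-1}$ times the differential of $\widehat
  C^{\Zinb}(n;L)$. This sign does not affect homology, and
  Lemma~\ref{bivalent} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
  By Proposition~\ref{acyclic}, the connecting homomorphism
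  \[
  H_q\bigl(C^{\W}/C^{\Comm}(n;L)\bigr) \to H_{q-1}^{\Comm}(n;L)
  \]
  is an isomorphism. Apply Proposition~\ref{quotient} with $q = v+n-1$.
\end{proof}

A stable graph of rank $n$ has at most $2n-2$ vertices, so the theorem
has the following consequence.

\begin{cor}
For every local system $L$, one has $H_v^{\Zinb}(n;L) = 0$ for $v > n$.
\qed
\end{cor}

\begin{cor}
\label{grt}
Let $k = \mathbb Q$ and $n \ge 2$.
\begin{enumerate}
\item The groups $H_1^{\Zinb}(n;k)$ and $H_2^{\Zinb}(n;k)$ vanish, and
  $H_3^{\Zinb}(n;k)$ is dual to the weight $n$ part of
  $\mathfrak{grt}_1$.
\item The group $H_3^{\Zinb}(n;\tilde k)$ is one-dimensional for $n=3$
  and $n=6$, and is zero otherwise.
\item For all $v$, one has $H_v^{\Zinb}(n;k) \cong
  \operatorname{Gr}^W_{6n-6} H^{4n-3-v}(\M_n;k)$.
\end{enumerate}
\end{cor}
\begin{proof}
  A graph of rank $n$ with $v+n-2$ vertices has $2n+v-3$ edges. By
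  \cite{Wil}, even commutative graph homology vanishes on graphs with
  fewer than $2n$ edges, and on graphs with $2n$ edges it is dual to the
  weight $n$ part of $\mathfrak{grt}_1$. By F.~Naef and Willwacher
  \cite{NW}, odd commutative graph homology on graphs with $2n$ edges is
  one-dimensional for $n = 3, 6$ and zero otherwise. By \cite{CGP}, even
  commutative graph homology on graphs with $e$ edges is
  $\operatorname{Gr}^W_{6n-6} H^{6n-6-e}(\M_n;k)$.
\end{proof}

\subsection{Graphs with legs}
Let $S$ be a finite set. A \emph{graph with legs} $S$ has additional
unpaired half-edges labeled by $S$. They count towards the valences and
are never contracted. Applying Definition~\ref{complexes} to stable
graphs of rank $n$ with legs $S$, we get a complex $C^{\Zinb}(n,S;L)$.
For $n=0$ it is the bar construction of $\Zinb$, whose homology is the
Leibniz operad.

\begin{theorem}
\label{main2}
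If $n \ge 2$ and $S$ is nonempty, then $C^{\Zinb}(n,S;L)$ is acyclic
for every local system $L$.
\end{theorem}
\begin{proof}
  Consider $\W$-decorated graphs of rank $n$ with legs $S$ and valences
  at least two, in which the legs lie at distinct vertices and the
  vertex with the leg $s$ is decorated by $w_s$. We call these vertices
  \emph{leg vertices}. As before, we factor out the graphs with a
  bivalent vertex decorated by $u$. By \eqref{w-comp},
  \begin{equation}
  \label{leg}
  w_s \circ_{a,b} \beta = \varepsilon_b(\beta)\, w_s \qquad (a \ne s).
  \end{equation}
  In particular, contracting an edge between two leg vertices gives
  zero. So these graphs form a complex.

  Call a half-edge $h$ \emph{pendant} if the other end of its edge is a
  bivalent leg vertex. Let $D$ be the span of the graphs in which each
  vertex without a leg is decorated by $u$ or some $\br{A}$, and is not
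  decorated by $\pm \br{\{h\}}$ for any pendant $h$. In such a graph a
  pendant half-edge lies at a vertex of valence at least three.

  We claim that $D$ is a subcomplex. A contraction does not create a new
  bivalent leg vertex, since it would have to merge a bivalent leg vertex
  with another bivalent vertex. Suppose that the vertex of a pendant
  half-edge $h$, decorated by $\alpha$, is merged with a vertex decorated
  by $\beta$, and that neither has a leg. Then $\pi_1^* \alpha = \pm
  \br{\{h\}}$ only if $\alpha = \pm \br{\{h\}}$. Also $\pi_2^* \beta \ne
  \pm \br{\{h\}}$, because the fiber of $\pi_2$ containing $h$ has at
  least two elements. This proves the claim.

  Next, $D$ is acyclic. Filter it by the number of vertices other than
  the bivalent vertices without legs. The latter occur only in chains
  joining vertices of valence at least three. For a half-edge $h$ at the
  end of such a chain, possibly empty, the operator $R_h$ preserves the
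  allowed decorations: it kills $w_s$, and at a vertex without a leg its
  image $k w_h$ is allowed. The number of these chains exceeds the number
  of vertices of valence at least three by $n-1$. So the proof of
  Proposition~\ref{acyclic} applies.

  Finally, filter $D$ by the number $q \ge 0$ of marked vertices, not
  counting leg vertices. By \eqref{leg}, a leg vertex absorbs an unmarked
  vertex with the coefficient $1$, and erases the mark of a marked one
  with the coefficient $\pm 1/2$. Hence in $d^0$ and $d^1$ it behaves as
  an external vertex of its piece. The proof of
  Proposition~\ref{quotient} now goes through, with $\Omega_G$ multiplied
  by a fixed product of the $dp_s$, $s \in S$. The part $q = 0$ consists
  of a single piece of rank $n$ and is acyclic. The condition defining
  $D$ excludes exactly the pieces which consist of a single edge ending
  at a leg vertex. Thus $E^1$ is the complex of Zinbiel graphs with legs
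  $S$ in which bivalent vertices are allowed on edges but carry no legs,
  and the spectral sequence degenerates at $E^2$. By the proof of
  Lemma~\ref{bivalent}, $C^{\Zinb}(n,S;L)$ has the same homology as $D$,
  up to a shift, and this homology is zero.
\end{proof}

\subsection{Metric graphs}
We now translate Theorem~\ref{main1} into the language of \cite{LV}. The
space $Y_n$ of stable metric graphs of rank $n$ and total length one has
an open orbi-simplex of dimension $\abs{E(\Gamma)}-1$ for each stable
graph $\Gamma$. A constructible sheaf $\F$ on $Y_n$ is given by vector
spaces $\F_\Gamma$ and compatible maps $\F_{\Gamma/e} \to \F_\Gamma$. We
need three facts from \cite[Sections 2 and 3]{LV}.
\begin{itemize}
\item The groups $H_c^\bullet(Y_n,\F)$ are computed by the complex
  $\bigoplus_\Gamma \F_\Gamma \otimes \Det(E(\Gamma))$.
\item The stalk at $\Gamma$ of the Verdier dual $D\F$ is the linear dual
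  of the analogous complex formed by the vertex expansions of $\Gamma$.
\item The dualizing complex of $Y_n$ is the sheaf $\F^{\Lie} \otimes
  \tilde k$, placed in degree $4-3n$. Here the stalk of $\F^{\Lie}$ is
  dual to the space of $\Lie$-decorations.
\end{itemize}

Define a sheaf $\F^{\Zinb}$, in degree zero, by $\F^{\Zinb}_\Gamma =
(\Gamma^{\Zinb} \otimes \Det(V(\Gamma)) \otimes \Det(E(\Gamma)))^*$. Its
structure maps are dual to the contractions of
Definition~\ref{complexes} tensored with $\iota_e$. The stalk of
$D\F^{\Zinb}$ is the tensor product, over the vertices, of components of
the bar construction of $\Zinb$. The operad $\Zinb$ is Koszul, with dual
$\Leib$, see \cite[Section 13.5]{LodV}. So the cohomology of this stalk
is supported on trivalent graphs, and $D\F^{\Zinb}$ is a single sheaf
placed in degree $4-3n$. We denote this sheaf by $\F^{\Leib}$. Up to a
one-dimensional factor, its stalk is dual to the space of Leibniz
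decorations of $\Gamma$.

\begin{cor}
\label{sheaves}
For every finite-dimensional local system $L$ on $Y_n$ and every $i$,
there are isomorphisms
\begin{enumerate}
\item $H_c^{i}(Y_n, \F^{\Zinb} \otimes L) \cong H_c^{i+n-2}(Y_n, L)$;
\item $H^{i+n-2}(Y_n, \F^{\Leib} \otimes L) \cong H^{i}(Y_n, \F^{\Lie}
  \otimes \tilde k \otimes L)$.
\end{enumerate}
In particular, $H^j(Y_n, \F^{\Leib} \otimes L) = 0$ for $j < n-2$, and
for $k = \mathbb Q$,
\[
H^j(Y_n, \F^{\Leib}) \cong \operatorname{Gr}^W_{6n-6}
H^{2n-1+j}(\M_n;k).
\]
\end{cor}
\begin{proof}
  The first isomorphism is the linear dual of Theorem~\ref{main1} for
  $L^*$. By Verdier duality and the first isomorphism,
  \begin{align*}
  H^{i+n-2}(Y_n, \F^{\Leib} \otimes L)
  &\cong H_c^{2n-2-i}(Y_n, \F^{\Zinb} \otimes L^*)^*\\
  &\cong H_c^{3n-4-i}(Y_n, L^*)^*
  \cong H^i(Y_n, \F^{\Lie} \otimes \tilde k \otimes L).
  \end{align*}
  The first line also identifies $H^j(Y_n, \F^{\Leib})$ with
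  $H^{\Zinb}_{2n-2-j}(n;k)$, to which Corollary~\ref{grt} applies.
\end{proof}

\section{Ribbon graphs}

We return to the identity \eqref{coincidence}. A ribbon structure on a
graph is a cyclic order on each of the sets $H(v)$, and there are
$(\abs{H(v)}-1)!$ such orders. So the two orbifold Euler characteristics
are
\[
\chi_n^{\Comm} = \sum_\Gamma \frac{(-1)^{\abs{V(\Gamma)}}}{\abs{\Aut
    \Gamma}}, \qquad \chi_n^{\Ass} = \sum_\Gamma
\frac{(-1)^{\abs{V(\Gamma)}}}{\abs{\Aut \Gamma}} \prod_{v \in V(\Gamma)}
(\abs{H(v)}-1)!,
\]
where both sums are over the stable graphs of rank $n$.

\begin{cor}
\label{euler}
For all $n \ge 2$, one has $\chi_n^{\Ass} = (-1)^n \chi_n^{\Comm}$.
\end{cor}
\begin{proof}
  Let $L$ be the regular representation of $\mathrm{GL}_n(\Z/3)$, viewed
  as an $\Out(F_n)$-module. The automorphism group of a stable graph acts
  faithfully on its first homology. By Minkowski's lemma it also acts
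  faithfully modulo $3$, so $L_\Gamma$ is a free $k[\Aut
  \Gamma]$-module. Therefore the Euler characteristic of $C^{\Comm}(n;L)$
  is $\chi_n^{\Comm} \dim L$. By Proposition~\ref{arnold}, that of
  $C^{\Zinb}(n;L)$ is $\chi_n^{\Ass} \dim L$. Theorem~\ref{main1} says
  that they differ by the sign $(-1)^{n-2}$.
\end{proof}

For even $n$ this is the first equality in \eqref{coincidence}. For odd
$n$ it shows that the vanishing of either number implies that of the
other.

\begin{rem}
  In rank two the stable graphs are the theta graph, the dumbbell, and
  the figure eight, and the corollary reads
  \[
  \frac{4}{12} + \frac{4}{8} - \frac{6}{8} = \frac{1}{12} + \frac{1}{8}
  - \frac{1}{8}.
  \]
\end{rem}

\begin{rem}
  The likeness of Zinbiel graphs to ribbon graphs goes beyond dimensions.
  If $\abs{S} = m$, the $S_m$-module $\Ass((S))$ is induced from the
  trivial character of the cyclic group of order $m$. The module
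  $\Zinb((S))$ is isomorphic to $\Lie(m)$, see \cite{Ch1}, and over
  $\mathbb C$ the latter is induced from a faithful character of the same
  group, by A.~Klyachko \cite{Kl}. Thus over $\mathbb C$ a Zinbiel graph
  can be thought of as a ribbon graph with a modified notion of
  orientation, and Theorem~\ref{main1} provides a differential on such
  ribbon graphs which computes commutative graph homology.
\end{rem}

\end{document}
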